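\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\ltw}{ltw}
\DeclareMathOperator{\rtw}{rtw}
\DeclareMathOperator{\pw}{pw}
\DeclareMathOperator{\lpw}{lpw}
\DeclareMathOperator{\rpw}{rpw}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\title{Branching Grids Separate\\ Layered Treewidth and Row Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Layered treewidth and row treewidth are two relaxations of treewidth that are bounded on planar graphs. Bose, Dujmovi\'c, Javarsineh, Morin and Wood separated them by constructing, for every $k$, a graph whose layered treewidth is $1$ and whose row treewidth is $k$. This note gives a simpler proof, using no subdivisions and no minors. The graph is obtained by drawing a grid along every root-to-leaf path of a tree. The diagonals of the grid show that its layered treewidth is $1$. If it is contained in $H\boxtimes P$ for a path $P$, then one greedy walk down the tree finds the whole grid in $H$. The same greedy choice separates layered pathwidth from row pathwidth.
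\end{abstract}

\section{Introduction}

Graphs of small treewidth inherit many of the useful properties of trees \cite{Bodlaender98}. Planar graphs, and grids in particular, can have large treewidth, and two weaker parameters have been developed to handle them.

The first is layered treewidth, due to Dujmovi\'c, Morin and Wood \cite{DMW17} and to Shahrokhi \cite{Shahrokhi13}. (Definitions are in Section~\ref{Definitions}.) It is at most $3$ on planar graphs \cite{DMW17}. The second is row treewidth, which comes from the product structure theorem of Dujmovi\'c, Joret, Micek, Morin, Ueckerdt and Wood \cite{DJMMUW20}. It too is bounded on planar graphs, which led to constant bounds on their queue-number \cite{DJMMUW20} and nonrepetitive chromatic number \cite{DEJWW20}.

Every graph $G$ satisfies $\ltw(G)\leq\rtw(G)+1$. Bose, Dujmovi\'c, Javarsineh, Morin and Wood \cite{BDJMW22} showed that there is no bound in the other direction. We give a new proof of their theorem, in its stronger form that also fixes the treewidth.

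\begin{thm}[\cite{BDJMW22}]
\label{Main}
For every integer $k\geq1$, some graph $G$ satisfies $\ltw(G)=1$ and $\rtw(G)=\tw(G)=k$.
\end{thm}

The only earlier proof we know is the one in \cite{BDJMW22}, and it rests on subdivisions. One half of it subdivides a graph of treewidth $k$ to reach layered treewidth $1$, by colouring a chordal completion of each layer. The other half recursively builds a graph such that $H$ has a $K_{k+1}$ minor whenever $H\boxtimes P$ contains a short subdivision of that graph. The induction has to control the sizes of the branch sets and how they meet an $H$-partition.

The proof in Section~\ref{Treewidth} starts from a grid instead of a clique. A grid already has large treewidth and layered treewidth $1$, so nothing needs to be subdivided. It can therefore be found in $H$ as a subgraph, one vertex at a time, and there are no branch sets to control.

Two known ideas are used. The first is that the diagonal layering of a grid has layered width $1$. This is an instance of the theorem of Bannister, Devanny, Dujmovi\'c, Eppstein and Wood \cite{BDDEW19} that leveled planar graphs have layered pathwidth $1$. The second is that enough branching forces some copy of a graph to have its vertices in distinct parts of a given partition. This is used for cliques in \cite{DJMMUW20} and, with closures of complete trees, by Campbell et al.\ \cite{Campbell24}; it is used for clique minors and for trees in \cite{BDJMW22}. Our contribution is to observe that a grid can be made to branch at every vertex without increasing its treewidth or layered treewidth.

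Section~\ref{Pathwidth} applies the same greedy choice to the pathwidth version of Theorem~\ref{Main}.

\begin{thm}[\cite{BDJMW22}]
\label{MainPath}
For every integer $k\geq1$, some tree $T$ satisfies $\lpw(T)=1$ and $\rpw(T)=\pw(T)=k$.
\end{thm}

\section{Definitions}
\label{Definitions}

Graphs are finite and simple. The \emph{depth} of a node in a rooted tree is its distance from the root. In the \emph{complete $d$-ary tree of height $h$}, each node of depth less than $h$ has $d$ children, and each node of depth $h$ is a leaf.

\subsection*{Treewidth and Layered Treewidth}

A \emph{tree-decomposition} of a graph $G$ assigns a \emph{bag} $B_t\subseteq V(G)$ to each node $t$ of a tree, so that the ends of each edge of $G$ share a bag, and the nodes whose bags contain any given vertex form a nonempty subtree. The \emph{treewidth} $\tw(G)$ is the least $k$ for which some tree-decomposition has all bags of size at most $k+1$.

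A \emph{layering} of $G$ places each vertex in a \emph{layer} indexed by an integer, so that the indices of adjacent vertices differ by at most $1$. The \emph{layered treewidth} $\ltw(G)$ is the least $k$ for which $G$ has a tree-decomposition and a layering in which no bag contains more than $k$ vertices from one layer.

Requiring the tree to be a path gives the \emph{pathwidth} $\pw(G)$ and the \emph{layered pathwidth} $\lpw(G)$. Passing to a subgraph does not increase treewidth or pathwidth.

\subsection*{Row Treewidth}

The \emph{strong product} $H\boxtimes P$ has vertex set $V(H)\times V(P)$, and two distinct vertices are adjacent when in each coordinate they are equal or adjacent. The \emph{row treewidth} $\rtw(G)$ is the least value of $\tw(H)$ such that $H\boxtimes P$ contains a copy of $G$ for some path $P$. Using $\pw(H)$ instead gives the \emph{row pathwidth} $\rpw(G)$. Taking $H=G$ shows that $\rtw(G)\leq\tw(G)$ and $\rpw(G)\leq\pw(G)$.

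Suppose that $G\subseteq H\boxtimes P$, where $P$ is a path. The \emph{projection} $\pi(v)$ of a vertex $v$ of $G$ is its first coordinate. The definition of the product gives two properties.
\begin{itemize}
\item[(P1)] If $vw\in E(G)$ and $\pi(v)\neq\pi(w)$, then $\pi(v)\pi(w)\in E(H)$.
\item[(P2)] A vertex of $G$ has at most three neighbours with any given projection, since there are at most three choices for the second coordinate.
\end{itemize}

\subsection*{Grids}

Let $\Gamma_k$ be the \emph{grid} with rows $0,\dots,k$ and columns $0,\dots,k-1$, where the vertex in row $a$ and column $b$ is adjacent to the vertex in row $a'$ and column $b'$ if $|a-a'|+|b-b'|=1$. We use the classical fact that $\tw(\Gamma_k)\geq k$.\footnote{For completeness, here is the usual bramble argument (see \cite[Chapter 12]{Diestel}). Let $Q$ be the $k\times k$ grid obtained by deleting the last row. A \emph{cross} is the union of a row and a column of $Q$. The crosses and the last row are connected sets, and any two of them intersect or are joined by an edge. So in any tree-decomposition, the bags meeting one of these sets form a subtree, and these subtrees pairwise intersect. Pairwise intersecting subtrees of a tree have a common node. Hence one bag meets the last row and every cross. This bag meets every row of $Q$ or every column of $Q$, as otherwise it misses a cross. Thus it has at least $k+1$ vertices.}

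\section{Separating the Treewidth Parameters}
\label{Treewidth}

Here we prove Theorem~\ref{Main}. Fix $k\geq1$ and let $n:=k(k+1)$. Name the vertices of $\Gamma_k$ by $0,1,\dots,n-1$ in reading order, so that the vertex in row $a$ and column $b$ is $ak+b$.

Let $T$ be the complete $3n$-ary tree of height $n-1$. The \emph{branching grid} $G_k$ is the graph with vertex set $V(T)$ in which
\begin{quote}
two nodes are adjacent if and only if one is an ancestor of the other in $T$ and their depths are adjacent in $\Gamma_k$.
\end{quote}
Thus the nodes of each root-to-leaf path of $T$ induce a copy of $\Gamma_k$ in $G_k$. Lemma~\ref{Upper} gives the upper bounds in Theorem~\ref{Main}, and Lemma~\ref{Lower} gives the lower bound.

\subsection{Branching Grids have Small Layered Treewidth}

\begin{lem}
\label{Upper}
$\tw(G_k)\leq k$ and $\ltw(G_k)=1$.
\end{lem}

\begin{proof}
For each node $v$ of $T$, let $B_v$ consist of $v$ and its ancestors within distance $k$ in $T$. Adjacent vertices of $\Gamma_k$ differ by $1$ or $k$, so each edge of $G_k$ lies in the bag of its deeper end. The nodes whose bags contain $u$ are $u$ and its descendants within distance $k$, and these form a subtree. So $(B_v:v\in V(T))$ is a tree-decomposition of $G_k$ with bags of size at most $k+1$.

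If the depth of a node is the grid vertex $ak+b$ in row $a$ and column $b$, then put that node in layer $b-a$. This is a layering, since $b-a$ changes by $1$ along each edge of $\Gamma_k$. Moreover,
\[
ak+b\equiv b-a \pmod{k+1},
\]
so nodes in the same layer have congruent depths modulo $k+1$. The depths of two distinct nodes in a bag differ by at least $1$ and at most $k$. Hence they are in different layers.
\end{proof}

\subsection{Branching Grids have Large Row Treewidth}

\begin{lem}
\label{Lower}
If $G_k\subseteq H\boxtimes P$ for a graph $H$ and a path $P$, then $H$ has a subgraph isomorphic to $\Gamma_k$.
\end{lem}

\begin{proof}
We choose a root-to-leaf path $v_0,\dots,v_{n-1}$ of $T$ whose nodes have distinct projections. Let $v_0$ be the root, and suppose that $v_0,\dots,v_{i-1}$ have been chosen, where $1\leq i<n$. In $\Gamma_k$, the vertex $i$ has a neighbour $j<i$, to its left or above it. So all $3n$ children of $v_{i-1}$ are adjacent to $v_j$ in $G_k$. By (P2), at most $3i<3n$ of them have their projection in $\{\pi(v_0),\dots,\pi(v_{i-1})\}$. Let $v_i$ be any other child.

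For each edge $ij$ of $\Gamma_k$ we have $v_iv_j\in E(G_k)$, and so $\pi(v_i)\pi(v_j)\in E(H)$ by (P1). Thus $i\mapsto\pi(v_i)$ embeds $\Gamma_k$ in $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
By Lemmas~\ref{Upper} and~\ref{Lower}, we have $\ltw(G_k)=1$ and
\[
k\leq\tw(\Gamma_k)\leq\rtw(G_k)\leq\tw(G_k)\leq k.\qedhere
\]
\end{proof}

The lower bound in \cite{BDJMW22} also applies to products $H\boxtimes P\boxtimes K_w$ with $w$ fixed, and so does this one. If $P$ is replaced by any graph of maximum degree at most $\Delta$, then (P2) holds with $\Delta+1$ in place of three, and both proofs go through with $(\Delta+1)n$ children in place of $3n$. For $P\boxtimes K_w$, take $\Delta=3w-1$.

\section{Separating the Pathwidth Parameters}
\label{Pathwidth}

As in \cite{BDJMW22}, the example for Theorem~\ref{MainPath} is a complete tree of large degree, and the graph to be found in $H$ is the complete ternary tree $S$ of height $k$. We use the standard fact that $\pw(S)=k$ (see \cite{EST94}). The greedy choice replaces the colouring of an intersection graph of subtrees used in \cite{BDJMW22}.

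\begin{proof}[Proof of Theorem~\ref{MainPath}]
Name the nodes of $S$ by $0,\dots,m-1$, with parents before their children. Let $T$ be the complete $3m$-ary tree of height $k$. The vertex sets of the root-to-leaf paths of $T$, listed from left to right, form a path-decomposition. Each bag has exactly one node of each depth $0,\dots,k$. So $\pw(T)\leq k$, and layering by depth gives $\lpw(T)=1$.

Suppose that $T\subseteq H\boxtimes P$ for a path $P$. We choose nodes $v_0,\dots,v_{m-1}$ of $T$ with distinct projections, where the depth of $v_i$ in $T$ equals the depth of $i$ in $S$. Let $v_0$ be the root. For $i=1,\dots,m-1$ in turn, let $j<i$ be the parent of $i$ in $S$. Then $v_j$ has depth less than $k$, so it has $3m>3i$ children. By (P2), one of them has its projection outside $\{\pi(v_0),\dots,\pi(v_{i-1})\}$; call it $v_i$. By (P1), the map $i\mapsto\pi(v_i)$ embeds $S$ in $H$. Therefore $k=\pw(S)\leq\rpw(T)\leq\pw(T)\leq k$.
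\end{proof}

This argument needs large degree. For the row pathwidth of complete binary trees, see Hodor and Micek \cite{HM26}.

We close with a question about size. The branching grid has $k^{\Theta(k^2)}$ vertices, whereas the graph in \cite{BDJMW22} has only $k^{O(k)}$. How few vertices can a graph with layered treewidth $1$ and row treewidth $k$ have?

\end{document}
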